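\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Xt}{\widetilde{X}}

\title[The values of $R(X)$]{The Range of the Greatest Lower Bound on Ricci Curvature of Fano Manifolds}
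\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32Q20 (primary), 14J45, 53C55, 14L30 (secondary)}

\begin{document}

\begin{abstract}
We prove that the greatest lower bounds on Ricci curvature of Fano manifolds are exactly the rational numbers in $(0,1]$. Each value is attained in Picard number three, and also by a manifold with finite automorphism group. Rationality is due to Liu, Xu and Zhuang. For the converse we use equivariant stability thresholds to reduce to a barycenter, and we design the manifolds so that this barycenter can be read off from an exact differential.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold $X$ need not carry a K\"ahler--Einstein metric. The standard measure of how close it comes is the following invariant. It goes back to Tian \cite{Tian92}, and was defined and studied by Rubinstein \cite{Rub08} and Sz\'ekelyhidi \cite{Sze11}.

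\begin{definition}
The greatest lower bound on Ricci curvature of $X$ is
\[
R(X):=\sup\{t\in[0,1] : \Ric(\omega)\ge t\omega \text{ for some K\"ahler form } \omega\in 2\pi c_1(X)\}.
\]
\end{definition}

By \cite{Sze11} this is also the time at which Aubin's continuity path stops. The first nontrivial values found were $6/7$ and $21/25$, for the blow-ups of $\PP^2$ in one and two points \cite{Sze11,Li11}. Li \cite{Li11} computed $R(X)$ for toric manifolds from the barycenter of the moment polytope. Barycenter formulas were then obtained for group compactifications by Delcroix \cite{Del17}, for horosymmetric manifolds by Delcroix and Hultgren \cite{DH21}, for spherical varieties by Golota \cite{Gol20}, and for $\PP^1$-bundles and cones by Zhang and Zhou \cite{ZZ22}. Hwang, Kim and Park \cite{HKP} showed that $R(X)$ can be arbitrarily small, even in Picard number one. Finally, Liu, Xu and Zhuang \cite{LXZ22} proved that $R(X)$ is always rational.

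This leaves the question of which rational numbers occur. For Tian's $\alpha$-invariant, questions of this kind were raised by Liu and Zhuang \cite{LZ22}. They have recently been answered for K-polystable toric varieties \cite{Wu26} and for K-unstable varieties of dimension at least three \cite{Alpha26}, by allowing singularities. Smooth manifolds are far more rigid. In each dimension $R(X)$ takes only finitely many values \cite{KMM92,BLX22}, so the dimension has to grow. The formulas above then give $R(X)$ as a quotient of integrals of polynomials of growing degree, with no evident control on its numerator or denominator. We know of no earlier result that realizes all the rational numbers in any interval. We show that there is no restriction other than rationality.

\begin{theorem}\label{main}
A real number equals $R(X)$ for some Fano manifold $X$ if and only if it is a rational number in $(0,1]$. More precisely, let $0<p\le q$ be integers.
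\begin{enumerate}
\item[(i)] There is a Fano manifold $X$ of Picard number three and dimension less than $4q^2$ with $R(X)=p/q$. If $p/q>1/3$ then $X$ can be taken horospherical.
\item[(ii)] There is a Fano manifold $X$ with finite automorphism group and $R(X)=p/q$.
\end{enumerate}
\end{theorem}

All our examples come from one construction. We write $\PP(\EE)=\Proj\Sym\EE$. Let $n,n'\ge3$, and let
\[
Z\subset\PP^{n+1},\qquad Z'=\{g=0\}\subset\PP(W)=\PP^{n'+1}
\]
be Fermat hypersurfaces of degrees $d,d'\ge1$, with hyperplane bundles $L,L'$. Put $i=n+2-d$ and $i'=n'+2-d'$, so that $-K_Z=iL$ and $-K_{Z'}=i'L'$. We assume that $i'\ge1$, and we fix an integer $a$ with $1\le a<i$. Let $\PP^a$ be the space of lines in $V=\CC^{a+1}$, and let $Q=(V\otimes\OO)/\OO(-1)$ be its universal quotient bundle. On $B=\PP^a\times Z$ set
\[
\EE=(Q\boxtimes L)\oplus(W\otimes\OO_B),\qquad P=\PP(\EE).
\]
Both $g\in\Sym^{d'}W$ and any $h\in\Sym^{d'}V\otimes H^0(Z,L^{d'})$ are sections of $\OO_P(d')$. For a general $h$ we define
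\[
X=\{g+h=0\}\subset P.
\]
This is a Fano manifold of dimension $2a+n+n'$ (Lemma \ref{smooth}). Put $b=i'+a$ and $c=i-a$. Let $\nu$ be the probability measure on $[0,b]$ with density proportional to
\[
f(x)=x^{a-1}(x+a)(b-x)^{n'}(x+c)^n,
\]
and let $\beta=\int x\,d\nu$ be its barycenter.

\begin{theorem}\label{formula}
Suppose that $\beta>a$, and that either $d'=1$ or $a/i+a/i'\le1-a/\beta$. Then $R(X)=a/\beta$. If in addition $i>2a$ and
\begin{equation}\label{balance}
\frac{n+1}{i-2a}-\frac{n'+1}{i'+2a}=1,
\end{equation}
then
\begin{equation}\label{closed}
R(X)=\frac{a(n+n'+a+2)}{(i-a)(i'+a)}.
\end{equation}
\end{theorem}

The first assertion is a barycenter formula of the type found in \cite{Li11,ZZ22}, and compactified $\CC^*$-bundles have been used in this subject since Koiso and Sakane \cite{KS86}. The new point is the second assertion. The bundle $Q$ contributes the simple factor $x+a$ to $f$, and under \eqref{balance} this factor makes $(x-\beta)f(x)\,dx$ the differential of a product of linear forms. The integrals then never have to be evaluated.

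\begin{example}
Take $a=1$, $n=4$, $n'=3$ and $d=d'=1$. Then $X$ is the toric ninefold $\PP(\OO(1,1)\oplus\OO^{\oplus4})$ over $\PP^1\times\PP^4$, and $f(x)=(x+1)(5-x)^3(x+4)^4$ on $[0,5]$. We have
\[
\frac{d}{dx}\Big(x(5-x)^4(x+4)^5\Big)=-10\,(x-2)f(x).
\]
Hence $\beta=2$ and $R(X)=1/2$. Table \ref{small} lists some further cases.
\end{example}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$R(X)$ & $a$ & $(n,d)$ & $(n',d')$ & $\dim X$ & $\Aut(X)$\\
\hline
$1/4$ & $1$ & $(12,5)$ & $(11,1)$ & $25$ & infinite\\
$1/3$ & $1$ & $(8,3)$ & $(7,1)$ & $17$ & infinite\\
$2/5$ & $2$ & $(13,3)$ & $(11,1)$ & $28$ & infinite\\
$2/3$ & $3$ & $(20,1)$ & $(3,1)$ & $29$ & infinite\\
$3/4$ & $5$ & $(44,1)$ & $(3,1)$ & $57$ & infinite\\
$1/2$ & $4$ & $(69,35)$ & $(53,27)$ & $130$ & finite\\
\hline
\end{tabular}
\medskip
\caption{Some solutions of \eqref{balance} and the resulting values of $R(X)$.}\label{small}
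\end{table}

\begin{remark}
We do not know whether toric manifolds, or manifolds of Picard number at most two, already realize every rational value.
\end{remark}

\section{Equivariant stability thresholds}

Let $Y$ be a projective klt variety over $\CC$ and let $N$ be an ample real divisor class on $Y$. A divisorial valuation has the form $v=\kappa\ord_D$, where $\kappa>0$ and $D$ is a prime divisor on a resolution $\mu\colon Y'\to Y$. We write $A_Y(v)=\kappa\,(1+\ord_D(K_{Y'}-\mu^*K_Y))$ for its log discrepancy.

\begin{definition}[\cite{FO18,BJ20}]
Set
\[
S(v;N)=\frac{\kappa}{\vol N}\int_0^\infty\vol(\mu^*N-tD)\,dt,\qquad
\delta(Y;N)=\inf_v\frac{A_Y(v)}{S(v;N)},
\]
where $v$ runs over divisorial valuations. If $Y$ is Fano and $N=-K_Y$ we write $S(v)$ and $\delta(Y)$. A Fano variety is K-semistable exactly when $\delta(Y)\ge1$.
\end{definition}

Note that $\delta(Y;tN)=\delta(Y;N)/t$. When $N$ is a line bundle, put
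\[
S_m(v)=\max_{(s_l)}\ \frac{1}{m\,h^0(Y,mN)}\sum_l v(s_l),
\]
where $(s_l)$ runs over the bases of $H^0(Y,mN)$. The maximum is attained by any basis compatible with the filtration defined by $v$, and $S_m(v)\to S(v;N)$ as $m\to\infty$; see \cite{BJ20}. We will use the following results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[(a)] \cite{BBJ21,CRZ19} For a Fano manifold $X$ we have $R(X)=\min\{1,\delta(X)\}$.
\item[(b)] \cite[Theorem 1.2]{LXZ22} If $Y$ is a klt Fano variety with $\delta(Y)<1$, then $\delta(Y)$ is a positive rational number.
\item[(c)] \cite[Theorem 1.2]{Zhu21} If $Y$ is a klt Fano variety with $\delta(Y)<1$, then $\delta(Y)$ is the infimum of $A_Y(v)/S(v)$ over the $\Aut(Y)$-invariant divisorial valuations.
\item[(d)] \cite[Theorem 1.2]{Zhu20} For ample line bundles $N_1,N_2$ on projective klt varieties $Y_1,Y_2$ we have
\[
\delta(Y_1\times Y_2;N_1\boxtimes N_2)=\min\{\delta(Y_1;N_1),\delta(Y_2;N_2)\}.
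\]
\item[(e)] \cite{BL22} In a $\mathbb{Q}$-Gorenstein family of klt Fano varieties over a smooth curve, $\delta$ is lower semicontinuous in the Zariski topology.
\item[(f)] \cite{AGP06}, \cite[Corollary 4.17]{Zhu21} Every Fano Fermat hypersurface is K-semistable.
\end{enumerate}
\end{theorem}

In (f) the hypersurfaces of degree one and two are homogeneous, and so K\"ahler--Einstein. In our notation (f) says that $\delta(Z;L)\ge i$ and $\delta(Z';L')\ge i'$.

\section{A barycenter in closed form}

This section is elementary. The first lemma is a special case of the classical contiguity relations between Euler integrals.

\begin{lemma}\label{exact}
If $i>2a$ and \eqref{balance} holds, then $\beta=bc/(n+n'+a+2)$.
\end{lemma}

\begin{proof}
Let $\Gamma(x)=x^a(b-x)^{n'+1}(x+c)^{n+1}$. Its derivative is
\[
\Gamma'(x)=x^{a-1}(b-x)^{n'}(x+c)^n\,\psi(x),
\]
where
\[
\psi(x)=a(b-x)(x+c)-(n'+1)\,x(x+c)+(n+1)\,x(b-x).
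\]
This quadratic has leading coefficient $-\Sigma$, with $\Sigma=n+n'+a+2$, and constant term $abc$. Since $b+a=i'+2a$ and $c-a=i-2a$, equation \eqref{balance} gives
\[
\psi(-a)=a(b+a)(c-a)\Big(1+\frac{n'+1}{b+a}-\frac{n+1}{c-a}\Big)=0.
\]
Therefore $\psi(x)=-\Sigma\,(x+a)(x-bc/\Sigma)$, and so $\Gamma'(x)=-\Sigma\,(x-bc/\Sigma)f(x)$. As $\Gamma(0)=\Gamma(b)=0$, we conclude that $\int_0^b(x-bc/\Sigma)f(x)\,dx=0$.
\end{proof}

\begin{corollary}\label{families}
Let $0<p<q$ be integers. Each of the following choices satisfies $n,n'\ge3$, $d,d',i'\ge1$, $i>2a$ and \eqref{balance}, and gives $a/\beta=p/q$.
\begin{enumerate}
\item[(A)] For $p/q\le1/2$:
\[
a=p,\quad n+1=4q-3p,\quad i=p+2q,\quad n'+1=i'=4(q-p).
\]
Here $d'=1$ and $2a+n+n'=8q-5p-2$.
\item[(B)] For $p/q>1/3$, with $u=3p-q$ and $s=q-p$:
\[
a=us,\quad n+1=i=u(3q-p),\quad n'+1=i'=4s^2.
\]
Here $d=d'=1$ and $2a+n+n'=4q^2-5s^2-2$.
\item[(C)] For any $p/q$, with $k=4q$:
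\begin{gather*}
a=2q,\qquad i=2q(k+1),\qquad i'=2q(k-1),\\
n+1=(k-1)(pk+q),\qquad n'+1=(k+1)(pk-q).
\end{gather*}
Here $d,d'\ge3$ and $a/i+a/i'\le1-p/q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\Sigma=n+n'+a+2$. Substituting gives the following values.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c|c}
 & \dfrac{n+1}{i-2a} & \dfrac{n'+1}{i'+2a} & b & c & \Sigma\\[1ex] \hline
\text{(A)} & \dfrac{4q-3p}{2q-p} & \dfrac{2q-2p}{2q-p} & 4q-3p & 2q & 2(4q-3p)\\
\text{(B)} & \dfrac{3q-p}{p+q} & \dfrac{2q-2p}{p+q} & s(3q-p) & 2qu & 2p(3q-p)\\
\text{(C)} & \dfrac{pk+q}{2q} & \dfrac{pk-q}{2q} & 2qk & 2qk & 2pk^2
\end{array}
\]
In each row the first two entries are positive and differ by $1$, and $a\Sigma/(bc)=p/q$. Lemma \ref{exact} then gives $a/\beta=p/q$.

It remains to check the inequalities. In (A) we have $d=2q-4p+1\ge1$. In (C) we have $pk\ge4q$, so
\begin{align*}
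d-1&\ge5q(k-1)-2q(k+1)=q(3k-7)\ge2,\\
d'-1&\ge3q(k+1)-2q(k-1)=q(k+5)\ge2.
\end{align*}
Also $a/i+a/i'<2/(k-1)\le1/q\le1-p/q$. The other assertions are immediate.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{formula}}

Let $\xi=\OO_P(1)$ and let $\eta$ be the hyperplane class of $\PP^a$. We omit pullbacks from the notation. The bundle $P$ contains the disjoint subbundles
\[
P_0=\PP(W\otimes\OO_B)=B\times\PP(W),\qquad P_\infty=\PP(Q\boxtimes L),
\]
of codimensions $a$ and $n'+2$. Scaling the summand $Q\boxtimes L$ defines a $\CC^*$-action on $P$. It also defines a grading on sections, in which $\Sym^j(Q\boxtimes L)\otimes\Sym^lW$ has degree $j$. A section of degree $j$ vanishes to order at least $j$ along $P_0$. The sections $g$ and $h$ have degrees $0$ and $d'$. Set
\[
H=b\,\xi+a\,\eta+c\,L.
\]
Since $\EE$ is globally generated and $a,b,c>0$, the class $H$ is ample.

\begin{lemma}\label{smooth}
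For general $h$, the variety $X$ is a Fano manifold of dimension $2a+n+n'$, with $-K_X=H|_X$. The scheme $C=X\cap P_0$ equals $B\times Z'$ and has codimension $a$ in $X$. If $d'=1$ then $X\cong\PP\big((Q\boxtimes L)\oplus\OO_B^{\oplus(n'+1)}\big)$.
\end{lemma}

\begin{proof}
The bundle $Q\boxtimes L$ is generated by $V\otimes H^0(Z,L)$, so the common zero set of all the sections $h$ is $P_0$. The linear system spanned by $g$ and these sections therefore has base locus $B\times Z'$. By Bertini's theorem $X$ is smooth away from this locus. The divisor $X$ cuts out the smooth divisor $B\times Z'$ on $P_0$, so it is smooth along this locus too. It is connected because its fibres over $B$ are.

We have $\det\EE=\eta+aL$, and hence $-K_P=(a+n'+2)\xi+a\eta+(i-a)L$. Adjunction gives $-K_X=H|_X$. If $d'=1$ then $g+h$ is a nowhere vanishing section of $\EE$, and $X$ is the projectivization of its cokernel.
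\end{proof}

We will bound $\delta(X)$ from above using the subvariety $C$, and from below using the degeneration of $X$ under the $\CC^*$-action.

\subsection{The special fibre}

Put $X_t=\{g+th=0\}$ for $t\in\CC$. The $\CC^*$-action identifies $X_t$ with $X$ for all $t\ne0$. The hypersurface $X_0$ is smooth outside $P_\infty$, which has codimension $n'+1$ in it. So $X_0$ is normal and Gorenstein, with $-K_{X_0}=H|_{X_0}$.

Let $\Phi=\PP(Q)$. This is the flag variety of pairs consisting of a line and a hyperplane containing it in $V$. The blow-up of $P$ along $P_0\sqcup P_\infty$ is a $\PP^1$-bundle over $\Phi\times\PP(W)\times Z$. The strict transform of $X_0$ is its restriction
\[
\Xt=\PP\big((\OO_\Phi(1)\otimes L)\oplus L'\big)\longrightarrow\Phi\times Z'\times Z.
\]
Let $\sigma\colon\Xt\to X_0$ be the induced resolution, and let $E_0,E_\infty\subset\Xt$ be the two disjoint sections lying over $P_0$ and $P_\infty$. The divisor $X_0$ has multiplicity $0$ along $P_0$ and multiplicity $d'$ along $P_\infty$. Adjunction therefore gives
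\begin{equation}\label{discrepancy}
K_{\Xt}=\sigma^*K_{X_0}+(a-1)E_0+(i'-1)E_\infty.
\end{equation}
In particular $X_0$ is a Fano variety with canonical singularities.

Computing sections on $\Xt$, we find $H^0(X_0,mH)=\bigoplus_{j=0}^{mb}R_{m,j}$, where
\[
R_{m,j}=H^0\big(\Phi,\OO_\Phi(j)\otimes\eta^{ma}\big)\otimes H^0\big(Z',L'^{\,mb-j}\big)\otimes H^0\big(Z,L^{mc+j}\big).
\]
The divisor on $\Xt$ of a nonzero $s\in R_{m,j}$ is $jE_0+(mb-j)E_\infty$ plus the pullback of its divisor on $\Phi\times Z'\times Z$.

By the Borel--Weil theorem the first factor of $R_{m,j}$ is an irreducible $\SL(V)$-module. Weyl's formula gives its dimension as
\[
\binom{j+a-1}{a-1}\binom{ma+a-1}{a-1}\frac{j+ma+a}{a}.
\]
By Kodaira vanishing, the dimensions of the other two factors are given by Hilbert polynomials, of degrees $n'$ and $n$. So $\dim R_{m,j}$ is a polynomial in $(m,j)$ whose top homogeneous part is a positive multiple of $m^{\dim X-1}f(j/m)$. Writing $N_m=h^0(X_0,mH)$, we obtain
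\begin{equation}\label{DH}
\beta_m:=\frac1{mN_m}\sum_j j\dim R_{m,j}\longrightarrow\beta\qquad\text{as } m\to\infty.
\end{equation}
Indeed $\nu$ is the normalized Duistermaat--Heckman measure of the $\CC^*$-action on $X_0$.

\subsection{The upper bound}

\begin{proposition}\label{upper}
We have $\delta(X_0)\le\delta(X)\le a/\beta$.
\end{proposition}

\begin{proof}
The first inequality is Theorem \ref{known}(e), applied to the family $X_t$.

For the second, take $m\gg0$, so that $h^0(X,mH)=N_m$ by flatness. The map $\Sym^lW\to H^0(Z',L'^{\,l})$ is surjective for every $l$. Hence every element of $R_{m,j}$ lifts to a section of $mH$ on $P$ of degree $j$. Lift a basis of each $R_{m,j}$ in this way.

We claim that the $N_m$ lifts remain linearly independent on $X$. If not, some nontrivial linear combination $s$ of them equals $(g+h)s'$ for a section $s'$ of $mH-d'\xi$. The part of $s$ of lowest degree is then $g$ times the part of $s'$ of lowest degree, and so it vanishes on $X_0$. But it is a nontrivial combination of lifts of a basis of a single $R_{m,j}$, which is a contradiction.

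The lifts thus give a basis of $H^0(X,mH)$, in which those of degree $j$ vanish to order at least $j$ along $C$. So $S_m(\ord_C)\ge\beta_m$, and \eqref{DH} gives $S(\ord_C)\ge\beta$. Since $C$ is smooth of codimension $a$, we have $A_X(\ord_C)=a$.
\end{proof}

\subsection{The lower bound}

We write $\Phi\times Z'\times Z=F\times Y$, where $F$ is homogeneous under a group $G$ of automorphisms. We also define classes $L_x$ on $Y$ and a function $\gamma(x)$, for $x\in[0,b]$.
\begin{itemize}
\item If $d'=1$, put $G=\CC^*\times\SL(V)\times\SL_{n'+1}$, $F=\Phi\times Z'$, $Y=Z$, and
\[
L_x=(x+c)L,\qquad \gamma(x)=\frac{x+c}{i}.
\]
\item If $d'>1$, put $G=\CC^*\times\SL(V)$, $F=\Phi$, $Y=Z'\times Z$, and
\[
L_x=(b-x)L'+(x+c)L,\qquad \gamma(x)=\max\Big\{\frac{b-x}{i'},\frac{x+c}{i}\Big\}.
\]
\end{itemize}
In both cases $G$ acts compatibly on $X_0$ and $\Xt$, transitively on $F$, and trivially on $Y$. We have
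\[
R_{m,j}=U_{m,j}\otimes H^0(Y,mL_{j/m}),
\]
where $U_{m,j}$ is the space of sections of a line bundle on $F$. The $U_{m,j}$ are irreducible $G$-modules. For fixed $m$ they are pairwise non-isomorphic, because $\CC^*$ acts on them with different weights.

By Theorem \ref{known}(d) and (f), every divisorial valuation $w$ on $Y$ satisfies
\begin{equation}\label{base}
S(w;L_x)\le\gamma(x)A_Y(w)
\end{equation}
for rational $x\in(0,b)$. By continuity the same holds for all $x\in(0,b)$.

The next proposition separates the contributions of the fibre and the base, in the manner of \cite{ZZ22,AZ22}.

\begin{proposition}\label{split}
Let $v$ be a $G$-invariant divisorial valuation on $X_0$, and let $w$ be its restriction to $\CC(Y)$. Then
\begin{align}
A_{X_0}(v)&\ge a\,v(E_0)+i'\,v(E_\infty)+A_Y(w),\label{Aineq}\\
S(v)&\le\beta\,v(E_0)+(b-\beta)\,v(E_\infty)+A_Y(w)\int\gamma\,d\nu,\label{Sineq}
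\end{align}
where $A_Y(w)=0$ if $w$ is trivial.
\end{proposition}

\begin{proof}
By Abhyankar's inequality, $w$ is either trivial or divisorial. We treat the case $w=\kappa\ord_D$, with $D$ a smooth prime divisor on a resolution $\mu\colon Y'\to Y$. For trivial $w$ the argument is the same, with all terms involving $w$ omitted.

The variety $\Xt'=\Xt\times_YY'$ is smooth over $Y'$. On it, the pullbacks of $E_0$, $E_\infty$ and $D$ form a simple normal crossing divisor. Hence
\[
A_{\Xt'}(v)\ge v(E_0)+v(E_\infty)+\kappa.
\]
The relative canonical divisor of $\Xt'\to\Xt$ is the pullback of $K_{Y'/Y}$. So
\[
A_{\Xt}(v)=A_{\Xt'}(v)+\kappa\ord_D(K_{Y'/Y})\ge v(E_0)+v(E_\infty)+A_Y(w).
\]
Together with \eqref{discrepancy} this proves \eqref{Aineq}.

We turn to \eqref{Sineq}. The valuation $v$ filters $H^0(X_0,mH)$ by $G$-submodules. By Schur's lemma, each of these has the form $\bigoplus_jU_{m,j}\otimes M_j$ for subspaces $M_j\subset H^0(Y,mL_{j/m})$. So there is a basis compatible with $v$ that consists of products $u\otimes s_{j,l}$. Here $u$ runs over a basis of $U_{m,j}$, and $(s_{j,l})_l$ is a basis of $H^0(Y,mL_{j/m})$.

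The center of $v$ on $\Xt$ is $G$-invariant, so it maps onto $F$. Thus $v$ vanishes on the pullback of $\dv(u)$, and
\[
v(u\otimes s_{j,l})=j\,v(E_0)+(mb-j)\,v(E_\infty)+w(s_{j,l}).
\]
Summing over the basis gives
\begin{equation}\label{sum}
S_m(v)\le\beta_m\,v(E_0)+(b-\beta_m)\,v(E_\infty)+\Theta_m,
\end{equation}
where
\[
\Theta_m=\frac{\kappa}{mN_m}\sum_{j=0}^{mb}\ \sum_{\lambda\ge1}\dim U_{m,j}\cdot h^0\big(Y',m\mu^*L_{j/m}-\lambda D\big).
\]

It remains to estimate $\Theta_m$. Let $e=\dim Y$. There is a polynomial $\varphi$ such that, uniformly in $j$,
\[
\dim U_{m,j}=m^{\dim F}\big(\varphi(j/m)+O(1/m)\big).
\]
The product $\varphi(x)\vol(L_x)$ is a positive multiple of $f(x)$, and
\[
N_m\sim\frac{m^{\dim F+e+1}}{e!}\int_0^b\varphi(x)\vol(L_x)\,dx.
\]
For $x\in[0,b]$ and $t>0$ consider the step functions
\[
\chi_m(x,t)=m^{-e}\,h^0\big(Y',m\mu^*L_{\lfloor mx\rfloor/m}-\lceil mt\rceil D\big).
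\]
They are uniformly bounded and are supported in a common bounded set. Moreover
\[
\limsup_{m\to\infty}\chi_m(x,t)\le\frac1{e!}\vol(\mu^*L_x-tD).
\]
To see this, raise the coefficients of the effective divisors $L$, $L'$ and $D$ in $\mu^*L_x-tD$ to slightly larger rational numbers. For large $m$, the $m$-th multiple of the resulting $\mathbb{Q}$-divisor dominates the divisor in the definition of $\chi_m$. The claim then follows from the continuity of the volume.

The reverse Fatou lemma and \eqref{base} now give
\begin{align*}
\limsup_{m\to\infty}\Theta_m
&\le\frac{\kappa\int_0^b\int_0^\infty\varphi(x)\vol(\mu^*L_x-tD)\,dt\,dx}{\int_0^b\varphi(x)\vol(L_x)\,dx}\\
&=\int S(w;L_x)\,d\nu(x)\le A_Y(w)\int\gamma\,d\nu.
\end{align*}
Letting $m\to\infty$ in \eqref{sum} proves \eqref{Sineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
We first check that $\int\gamma\,d\nu\le\beta/a$. If $d'=1$ then
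\[
\int\gamma\,d\nu=1+\frac{\beta-a}{i}\le\frac{\beta}{a},
\]
because $\beta>a$ and $i>a$. If $d'>1$ then $\gamma(x)\le1+x/i+a/i'$, and our hypotheses give
\[
\frac a\beta\int\gamma\,d\nu\le\frac a\beta+\frac ai+\frac a\beta\cdot\frac a{i'}\le\frac a\beta+\frac ai+\frac a{i'}\le1.
\]
We also have $(b-\beta)/i'<1<\beta/a$. Comparing \eqref{Aineq} and \eqref{Sineq} term by term, we get
\[
S(v)\le\frac\beta a\,A_{X_0}(v)
\]
for every $G$-invariant divisorial valuation $v$.

By Proposition \ref{upper} we have $\delta(X_0)\le a/\beta<1$. So Theorem \ref{known}(c) applies, and it gives $\delta(X_0)\ge a/\beta$. Both inequalities in Proposition \ref{upper} are therefore equalities, and $R(X)=a/\beta$ by Theorem \ref{known}(a). Formula \eqref{closed} follows from Lemma \ref{exact}.
\end{proof}

\subsection{Automorphisms}

\begin{proposition}\label{finite}
If $a\ge2$ and $d,d'\ge3$, then $\Aut(X)$ is finite for general $h$.
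\end{proposition}

\begin{proof}
The equation $g+h=0$ also defines a hypersurface
\[
\Omega\subset\PP\big((V\otimes L)\oplus(W\otimes\OO_Z)\big)
\]
in a projective bundle over $Z$. It is smooth for general $h$, by the argument of Lemma \ref{smooth}. Write its points as $(z,[x:y])$, where $x$ and $y$ are linear forms on $V\otimes L_z$ and on $W$. Then
\[
X=\{(\ell,z,[x:y])\in\PP^a\times\Omega : x|_{\ell\otimes L_z}=0\}.
\]

The maps $X\to\PP^a$, $X\to\Omega$ and $\Omega\to Z$ are surjective morphisms of smooth projective varieties with connected fibres. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU13}, the identity component $\Aut^0(X)$ acts on $\PP^a$, $\Omega$ and $Z$, and these maps are equivariant.

A smooth hypersurface of degree and dimension at least three has finite automorphism group \cite{MM64}. So the action on $Z$ is trivial. The general fibre of $\Omega\to Z$ is also such a hypersurface, so the action on $\Omega$ is trivial too.

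It follows that the action on $\PP^a$ preserves the fibre of $X\to\Omega$ over each point with $x\ne0$. This fibre is the hyperplane in $\PP^a$ defined by $x$. Every hyperplane arises in this way, because for any $z$ and $x$ the equation $g(y)=-h(z,x)$ has a solution $y$. Hence the action on $\PP^a$ is trivial, and so $\Aut^0(X)$ is trivial. Since $X$ is Fano, $\Aut(X)$ is a linear algebraic group, and it is therefore finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{known}(a) and (b), $R(X)$ is always a rational number in $(0,1]$. If $p=q$, take $(\PP^1)^3$ for (i) and the Fermat cubic surface for (ii). Now suppose that $p<q$.

For (i), use family (A) of Corollary \ref{families} when $p/q\le1/3$, and family (B) otherwise. Theorem \ref{formula} gives $R(X)=p/q$. The dimension of $X$ is $8q-5p-2$ or $4q^2-5(q-p)^2-2$, and both are less than $4q^2$. By Lemma \ref{smooth}, $X$ is a projective bundle over $\PP^a\times Z$. The Lefschetz theorem shows that $Z$ has Picard number one, so $X$ has Picard number three. In family (B) the varieties $Z$ and $Z'$ are projective spaces. Then $X\cong X_0$ has an open orbit under $G\times\SL_{n+1}$, which is a $\CC^*$-bundle over the flag variety $\Phi\times Z'\times Z$. So $X$ is horospherical.

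For (ii), use family (C). Theorem \ref{formula} again gives $R(X)=p/q$, and $\Aut(X)$ is finite by Proposition \ref{finite}.
\end{proof}

\end{document}
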